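\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newenvironment{dem}[1][]{\par\noindent\textbf{Proof#1.}}{\hfill$\blacksquare$\par\medskip}
\newenvironment{rem}{\par\noindent\textit{\textbf{Remark.}}}{\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbf{B}^n}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{Optimal constants and extremal fields for the Korn--Sobolev inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the best constant $\kappa$ in the Korn--Sobolev inequality
$\kappa\|u\|_{n/(n-1)}\le\int_{\R^n}|Eu|$, where $Eu$ is the symmetric gradient of the vector field $u$. We determine this constant, together with all the extremal fields, in two situations:\\
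i) $n\ge2$ is arbitrary, $u$ is any field of bounded deformation, and the strain is measured with the isotropic norm $(|M|^2+(\tr M)^2)^{1/2}$;\\
ii) $n=2$, $u$ is divergence free, and the strain is measured with the Frobenius norm.\\
In the first situation the extremals for $n\ge3$ are the translations of a prolate spheroid of aspect ratio $2$ along its axis, and further extremals exist in the plane. In the second the constant is $2\sqrt\pi$ and the extremals are the rigid rotations of a disc. For divergence free fields with $n\ge3$ we find the constant up to a factor $(e/2)^{1/n}$, and up to $2\%$ when $n=3$.
\end{abstract}

\noindent\textbf{\small Key words}: Korn--Sobolev inequality, bounded deformation, optimal constant, null Lagrangian, Bingham fluid.

\section{Introduction and statement of results}

Let $n\ge2$ and $q=\frac n{n-1}$, and let $\omega_n$ be the volume of the open unit ball $\B$. The strain of a vector field $u:\R^n\to\R^n$ is $Eu=\frac12(Du+Du^T)$. Strauss \cite{St} proved that there is $\kappa>0$ such that
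\[
\kappa\,\|u\|_q\le\int_{\R^n}|Eu|\,dx
\qquad\text{for all } u\in C_c^\infty(\R^n,\R^n).
\]
This is the basic embedding for the space $BD$ of fields of bounded deformation \cite{TS}, which is the energy space of perfect plasticity. For divergence free fields, the right-hand side is the plastic dissipation of a Bingham fluid \cite{DL}.

With the full gradient in place of $Eu$, the best constant has been known since the works of Federer and Fleming \cite{FF} and of Maz'ya \cite{Ma}. Kato's inequality $|\nabla|u||\le|Du|$ reduces the question to scalar functions, and the constant is the isoperimetric one, $n\omega_n^{1/n}$. This reduction is not available for the strain. Kato's inequality already fails for a rigid rotation, and Ornstein \cite{O} showed that $\int|Eu|$ does not control $\int|Du|$.

Strauss's inequality has since been placed in a general theory. Following Bourgain and Brezis \cite{BB}, Van Schaftingen \cite{VS} characterized the differential operators which satisfy such an endpoint estimate, and Spector and Van Schaftingen \cite{SVS} obtained the optimal Lorentz space. The problem of optimal constants in endpoint estimates for vector fields was raised by Brezis and Van Schaftingen \cite{BVS}, in the case of circulation integrals. To our knowledge, the optimal constant in the Korn--Sobolev inequality was not known in any dimension $n\ge2$, for any isotropic Euclidean norm on the strain, with or without the constraint $\dv u=0$.

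The constant depends on the norm. Let $|M|$ be the Frobenius norm. Up to a factor, the $O(n)$-invariant Euclidean norms on symmetric matrices are
\[
|M|_\lambda=\big(|M|^2+\lambda(\tr M)^2\big)^{1/2},\qquad \lambda>-\tfrac1n .
\]
Let $X$ be the space of fields $u\in L^q(\R^n,\R^n)$ for which $Eu$ is a finite measure. It contains $BD(\R^n)$. We write $\En_\lambda(u)=\int_{\R^n}|Eu|_\lambda$ for the total variation of $Eu$, and we set
\[
\kappa_{n,\lambda}=\inf_{u\in X\setminus\{0\}}\frac{\En_\lambda(u)}{\|u\|_q},
\qquad
\kappa_{n,\infty}=\inf_{\substack{u\in X\setminus\{0\}\\ \dv u=0}}\frac{\En_0(u)}{\|u\|_q}.
\]
Two values of $\lambda$ have a direct mechanical meaning in the plane. For a von Mises material, $\lambda=\infty$ gives the dissipation in plane strain. The value $\lambda=1$ gives the dissipation in plane stress, where the transverse strain is $-\tr M$.

Our main result gives $\kappa_{n,1}$ in every dimension.

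\begin{theo}\label{t1}
For any $n\ge2$ and any $u\in X$, we have
\begin{equation}\label{main}
\int_{\R^n}\sqrt{|Eu|^2+(\dv u)^2}\ \ge\ \kappa_n\|u\|_q,
\qquad \kappa_n=\frac{n\,(2\omega_n)^{1/n}}{\sqrt2}.
\end{equation}
The constant is optimal, that is, $\kappa_{n,1}=\kappa_n$.
\end{theo}

Although the functional is isotropic, the optimal sets for $n\ge3$ are not balls. We denote by $J$ the rotation of angle $\pi/2$ in the plane.

\begin{theo}\label{t2}
A field $u\in X\setminus\{0\}$ gives equality in \eqref{main} if and only if it is of one of the following two types.\\
(i) $u=a\,\mathbf 1_\Omega$, where $a\in\R^n\setminus\{0\}$ and $\Omega$ is an ellipsoid with semi-axes $2r,r,\dots,r$, whose long axis is parallel to $a$.\\
(ii) $n=2$ and $u=w\,J(x-c)\,\mathbf 1_\Omega$, where $w\in\R\setminus\{0\}$, $c\in\R^2$, and
\[
\Omega=\{x\,:\ |x-c|\,(x-c)\in D\}
\]
for an arbitrary open disc $D\subset\R^2$.
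\end{theo}

The fields of type (ii) include the rotation of a disc about its centre, which is divergence free. This settles the whole range $\lambda\ge1$ in the plane.

\begin{theo}\label{t3}
(i) We have $\kappa_{2,\lambda}=2\sqrt\pi$ if and only if $1\le\lambda\le\infty$. In particular,
\[
\int_{\R^2}|Eu|\ \ge\ 2\sqrt\pi\,\|u\|_2\qquad\text{whenever } u\in X,\ \dv u=0,
\]
and this constant is optimal. For $1<\lambda\le\infty$, the extremals are exactly the fields $w\,J(x-c)\,\mathbf 1_{\{|x-c|<r\}}$ with $w\neq0$ and $r>0$.\\
(ii) For $n\ge3$ and $1\le\lambda\le\infty$, we have
\[
\kappa_n\le\kappa_{n,\lambda}\le(e/2)^{1/n}\kappa_n,
\qquad\text{and}\qquad \kappa_{3,\lambda}\le1.02\,\kappa_3 .
\]
\end{theo}

We deduce an inequality of Faber--Krahn type and two sharp criteria for a load to be safe.

\begin{coro}\label{c1}
If $u\in X\setminus\{0\}$ vanishes outside a set $\Omega$ of finite measure, then
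\[
\En_1(u)\ge\kappa_n|\Omega|^{-1/n}\int_\Omega|u|\,dx .
\]
Equality holds if and only if, up to null sets, $u$ and $\Omega$ are as in Theorem \ref{t2}(i).
\end{coro}

\begin{coro}\label{c2}
(i) For any $F\in L^n(\R^n,\R^n)$ there is a field $\sigma$ of symmetric matrices such that $\dv\sigma=F$ and
\[
\Big(|\sigma|^2-\frac{(\tr\sigma)^2}{n+1}\Big)^{1/2}\le\frac{\|F\|_n}{\kappa_n}\qquad\text{a.e.}
\]
(ii) Let $\Omega\subset\R^2$ be a bounded domain, let $F\in L^2(\Omega,\R^2)$, and let $\beta,g>0$. If $\|F\|_2\le2\sqrt\pi\,g$, then $v=0$ minimizes the Bingham functional
\[
\int_\Omega\big(\beta|Ev|^2+g|Ev|-F\cdot v\big)\,dx
\]
among the divergence free fields of $H^1_0(\Omega,\R^2)$.\\
Both constants are optimal, the second one for each $\Omega$.
\end{coro}

We do not determine $\kappa_{n,\lambda}$ for the other values of $(n,\lambda)$. In particular, the case $\lambda=0$ of the Frobenius norm without the divergence constraint remains open. We only give bounds for it, at the end of the paper.

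Theorems \ref{t1} and \ref{t2} are proved in Section 2. The new ingredient is a substitute for Kato's inequality. We replace the scalar $|u|$ by the non-negative matrix
\[
A(u)=|u|\,I+\frac{u\otimes u}{|u|},\qquad A(0)=0,
\]
whose divergence involves only the symmetric part of $Du$. Inequality \eqref{main} then follows from Serre's compensated integrability inequality \cite{Se}. That inequality is proved by integrating $\dv(AT)$, where $T$ is a transport map onto the ball, and by applying the arithmetic-geometric inequality. The method goes back to Gromov's proof of the isoperimetric inequality \cite{MS}; see also \cite{CNV,FMP}. We repeat the argument, because the equality cases require its remainder terms. Section 3 computes the energy of two explicit families of fields and contains the proofs of the other statements.

\section{Proof of Theorems \ref{t1} and \ref{t2}}

We write $M:N=\tr(M^TN)$ and $a\odot b=\frac12(a\otimes b+b\otimes a)$. The divergence of a matrix field is taken row by row, and $\eta_\varepsilon$ is a non-negative radial mollifier supported in the ball of radius $\varepsilon$. Where $u\neq0$ we put $t=u/|u|$, so that
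\begin{equation}\label{alg}
A(u)\ge|u|\,I,\qquad \det A(u)=2|u|^n,\qquad
A(u)^{-1}=\frac1{|u|}\Big(I-\frac12\,t\otimes t\Big).
\end{equation}
The map $A$ is positively homogeneous of degree one and smooth away from the origin. Hence it is Lipschitz.

\begin{lem}\label{l1}
Let $u$ be a smooth field. At any point where $u\ne0$, we have, with $M=Eu$,
\begin{equation}\label{kato}
\dv A(u)=2Mt+(\tr M-Mt\cdot t)\,t,
\end{equation}
and $|\dv A(u)|\le\sqrt2\,|M|_1$.
\end{lem}

\begin{dem}
We have $A_{ij}=|u|\delta_{ij}+t_iu_j$. With summation over repeated indices,
\[
\partial_i|u|=t_k\partial_iu_k,\qquad
u_j\partial_jt_i=t_j\partial_ju_i-t_i\,t_jt_k\partial_ju_k .
\]
Therefore
\[
\partial_jA_{ij}=t_k(\partial_iu_k+\partial_ku_i)+t_i\big(\dv u-t_jt_k\partial_ju_k\big),
\]
which is \eqref{kato}.

Write $Mt=mt+z$ with $z\perp t$, and let $M'$ be the restriction of the quadratic form $M$ to $t^\perp$. Then
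\begin{equation}\label{dec}
\dv A(u)=(m+\tr M)\,t+2z,\qquad |M|^2=m^2+2|z|^2+|M'|^2 .
\end{equation}
It follows that
\[
2|M|_1^2-|\dv A(u)|^2=(\tr M-m)^2+2|M'|^2\ge0 .
\]
\end{dem}

\begin{lem}\label{l2}
For any $u\in X$, the distribution $\mu=\dv A(u)$ is a finite measure, and $|\mu|\le\sqrt2\,|Eu|_1$ as measures.
\end{lem}

\begin{dem}
Let $u_\varepsilon=u*\eta_\varepsilon$. The field $A(u_\varepsilon)$ is locally Lipschitz, and its derivative vanishes almost everywhere on its zero set $\{u_\varepsilon=0\}$. By Lemma \ref{l1} and the convexity of the norm,
\[
|\dv A(u_\varepsilon)|\le\sqrt2\,|Eu_\varepsilon|_1\le\sqrt2\,|Eu|_1*\eta_\varepsilon\qquad\text{a.e.}
\]
Since $A(u_\varepsilon)\to A(u)$ in $L^q$, we get, for any $\psi\in C_c^1(\R^n,\R^n)$,
\[
\Big|\int A(u):D\psi\,dx\Big|\le\sqrt2\int|\psi|\,d|Eu|_1 .
\]
The Riesz representation theorem gives the result.
\end{dem}

Fix now $u\in X\setminus\{0\}$, and write $A=A(u)$ and $f=|u|^q$. After multiplying $u$ by a positive constant, we may assume that
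\begin{equation}\label{norm}
\int f\,dx=\omega_n .
\end{equation}
With this normalization, \eqref{main} reads $\sqrt2\,\En_1(u)\ge n2^{1/n}\omega_n$.

By the theorem of Brenier and McCann \cite{Br,Mc1}, which needs no moment assumption, there is a convex function $\varphi$ whose gradient pushes $f\,dx$ forward to the Lebesgue measure of $\B$. We replace $\varphi$ by the supremum of its supporting affine functions with slope in $\B$. This does not change $\nabla\varphi$ outside an $f\,dx$-null set, and it makes $\varphi$ finite and $1$-Lipschitz on $\R^n$.

The distributional Hessian of $\varphi$ is a measure with values in the non-negative matrices. Let
\[
D^2\varphi=H\,dx+S
\]
be its Lebesgue decomposition, and put $s=\tr S$. By \cite[Theorem 4.4]{Mc2}, the Jacobian equation
\begin{equation}\label{ma}
\det H=f\qquad\text{holds a.e. on }\{f>0\}.
\end{equation}
Finally, let $T_\varepsilon=\nabla\varphi*\eta_\varepsilon$. This field is smooth and $|T_\varepsilon|\le1$.

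\begin{lem}\label{l3}
We have
\[
\int A:H\,dx+\int\liminf_{\varepsilon\to0}\big(|u|*\eta_\varepsilon\big)\,ds
\ \le\ \liminf_{\varepsilon\to0}\int|T_\varepsilon|\,d|\mu| .
\]
\end{lem}

\begin{dem}
Choose $\zeta\in C_c^\infty(\R^n,[0,1])$ equal to $1$ on $\B$, and put $\zeta_R(x)=\zeta(x/R)$. Then
\[
\int\zeta_R\,A:DT_\varepsilon\,dx
=-\int\zeta_R\,T_\varepsilon\cdot d\mu-\int AT_\varepsilon\cdot\nabla\zeta_R\,dx .
\]
By H\"older's inequality, the last integral is bounded in absolute value by $2\|u\|_{L^q(\{|x|>R\})}\|\nabla\zeta\|_n$, which tends to $0$ as $R\to\infty$. The integrand on the left is non-negative, so that
\[
\int A:DT_\varepsilon\,dx\le\int|T_\varepsilon|\,d|\mu| .
\]
Now $DT_\varepsilon=H*\eta_\varepsilon+S*\eta_\varepsilon$, and $A\ge|u|I$. Hence
\[
\int A:(H*\eta_\varepsilon)\,dx+\int\big(|u|*\eta_\varepsilon\big)\,ds\le\int|T_\varepsilon|\,d|\mu| .
\]
Both integrands on the left are non-negative, and $H*\eta_\varepsilon\to H$ almost everywhere. We conclude by Fatou's lemma.
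\end{dem}

The equality cases will come from the infinitesimal rigid motions $u_0(x)=a+Wx$, where $W$ is skew-symmetric. If $u_0\not\equiv0$, its zero set is empty or is an affine subspace of codimension at least $2$. To such a field we associate the continuous matrix field
\[
H_0=2^{1/n}|u_0|^{\frac1{n-1}}\Big(I-\frac{u_0\otimes u_0}{2|u_0|^2}\Big),
\]
extended by $0$ on the zero set. By \eqref{alg},
\begin{equation}\label{h0}
A(u_0)H_0=2^{1/n}|u_0|^q\,I,\qquad \det H_0=|u_0|^q .
\end{equation}

\begin{lem}\label{l4}
Let $u_0=a+Wx\not\equiv0$.\\
(a) If $H_0$ is a Hessian on some non-empty open set, then $W=0$ or $n=2$.\\
(b) If $W=0$ or $n=2$, there is $\varphi_0\in C^2(\R^n)$, unique up to an affine function, such that $D^2\varphi_0=H_0$. Its gradient $T_0$ is a homeomorphism of $\R^n$. With $\Omega=T_0^{-1}(\B)$, the field $u_0\mathbf 1_\Omega$ satisfies \eqref{norm} and gives equality in \eqref{main}.\\
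(c) The positive multiples of the fields $u_0\mathbf 1_\Omega$ obtained in (b) are exactly the fields listed in Theorem \ref{t2}.
\end{lem}

\begin{dem}
(a) Put $\alpha=\frac1{n-1}$ and $Y=|u_0|^{\alpha-2}Wu_0$. Where $u_0\ne0$, we have $\nabla|u_0|^\alpha=-\alpha Y$. Since $\dv u_0=0$ and $u_0\cdot\nabla|u_0|=0$, we also have
\[
\dv\big(|u_0|^{\alpha-2}u_0\otimes u_0\big)=Y .
\]
Therefore
\[
2^{-1/n}\big(\dv H_0-\nabla\tr H_0\big)
=\Big(-\alpha-\frac12+\Big(n-\frac12\Big)\alpha\Big)Y=\frac{n-2}{2(n-1)}\,Y .
\]
The left-hand side vanishes for a Hessian. If $n\ge3$, it follows that $Wu_0=0$ on an open set. Then $W^2=0$, and so $W=0$.

(b) and (c). If $W=0$, the gradients with derivative $H_0$ are
\[
T_0(x)=2^{1/n}|a|^{\frac1{n-1}}\Big(I-\frac{a\otimes a}{2|a|^2}\Big)(x-c),\qquad c\in\R^n .
\]
Then $\Omega$ is the ellipsoid of type (i) with centre $c$ and $r=2^{-1/n}|a|^{-1/(n-1)}$.

If $n=2$ and $W\neq0$, then $u_0=wJ(x-c)$ for some $w\neq0$ and some $c$. The matrix $H_0$ has the radial eigenvalue $\sqrt2\,|w||x-c|$, and its tangential eigenvalue is half of this. It is thus the Hessian of $\frac{\sqrt2}6|w||x-c|^3$, and
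\[
T_0(x)=\frac{|w|}{\sqrt2}\big(|x-c|(x-c)-p\big),\qquad p\in\R^2 .
\]
Then $\Omega$ is the set of type (ii) for the disc $D$ with centre $p$ and radius $\sqrt2/|w|$.

In both cases $T_0$ is a homeomorphism. All the values of $r$, and all the radii of $D$, are obtained by varying $|a|$ and $|w|$. This proves (c). The normalization \eqref{norm} follows from \eqref{h0} by the change of variables $T_0$.

The set $\Omega$ is bounded and has finite perimeter. Its boundary is smooth, except possibly at the point $c$ in the second case. Let $\nu$ be its outer normal. We have $E(u_0\mathbf 1_\Omega)=-u_0\odot\nu\ \Hn|_{\partial\Omega}$, and
\[
2|u_0\odot\nu|_1^2=|u_0|^2+3(u_0\cdot\nu)^2=|A(u_0)\nu|^2 .
\]
Since $\Omega=\{|T_0|<1\}$, the vector $\nu$ is a positive multiple of $H_0T_0$. By \eqref{h0}, $A(u_0)\nu$ is then a positive multiple of the unit vector $T_0$. Moreover $\dv A(u_0)=0$ by Lemma \ref{l1}. The divergence theorem gives
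\[
\sqrt2\,\En_1(u_0\mathbf 1_\Omega)=\int_{\partial\Omega}A(u_0)\nu\cdot T_0\,d\Hn
=\int_\Omega A(u_0):H_0\,dx=n2^{1/n}\omega_n,
\]
which is equality in \eqref{main}.
\end{dem}

\begin{dem}[ of Theorem \ref{t1}]
We apply the arithmetic-geometric inequality to the eigenvalues of $A^{1/2}HA^{1/2}$. By \eqref{alg} and \eqref{ma}, almost everywhere on $\{u\ne0\}$,
\begin{equation}\label{amgm}
A:H\ge n\big(2|u|^nf\big)^{1/n}=n2^{1/n}f .
\end{equation}
Lemmas \ref{l3} and \ref{l2} then give
\begin{equation}\label{chain}
n2^{1/n}\omega_n\le\int A:H\,dx\le\liminf_{\varepsilon\to0}\int|T_\varepsilon|\,d|\mu|
\le|\mu|(\R^n)\le\sqrt2\,\En_1(u).
\end{equation}
This is \eqref{main}. The constant is optimal by Lemma \ref{l4}(b).
\end{dem}

\begin{rem}
The extremal fields have compact support. Mollification does not increase $\En_\lambda$, converges in $L^q$, and preserves the condition $\dv u=0$. Hence the constants of Theorems \ref{t1} and \ref{t3}(i) are also optimal among smooth fields with compact support.
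\end{rem}

For the equality cases we use two standard properties of convex functions; see \cite{AA} and \cite[Chapter 3]{AFP}. First, $s$ vanishes on $\Hn$-null sets. Second, at $\Hn$-almost every point where $\varphi$ is not differentiable, the subdifferential $\partial\varphi(x)$ is a segment, and $\nabla\varphi$ jumps between its endpoints. The formula for the jump part of $D^2\varphi$ therefore gives, for any Borel set $\Gamma$ and any $\delta>0$,
\begin{equation}\label{jump}
\diam\partial\varphi\ge\delta\ \text{ on }\Gamma
\quad\Longrightarrow\quad s(\Gamma)\ge\delta\,\Hn(\Gamma).
\end{equation}

\begin{dem}[ of Theorem \ref{t2}]
The listed fields give equality by Lemma \ref{l4}. Conversely, let $u$ give equality and satisfy \eqref{norm}. All the inequalities in \eqref{chain} are then equalities. Together with Lemmas \ref{l2} and \ref{l3}, this yields:
\begin{itemize}
\item[(A)] $|\mu|=\sqrt2\,|Eu|_1$ as measures;
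\item[(B)] $\int(1-|T_\varepsilon|)\,d|\mu|\to0$ as $\varepsilon\to0$;
\item[(C)] $\liminf_{\varepsilon\to0}(|u|*\eta_\varepsilon)(x)=0$ for $s$-almost every $x$;
\item[(D)] $H=2^{1/n}fA^{-1}$ almost everywhere on $\{u\ne0\}$.
\end{itemize}
The last property is the equality case of \eqref{amgm}.

\medskip\noindent\textit{Step 1: $u$ is locally a rigid motion.}
Let $G=\{x:\partial\varphi(x)\subset\B\}$. The subdifferential has a closed graph and takes its values in the closed unit ball. Hence $G$ is open. For the same reason, on each compact subset of $G$ we have $|T_\varepsilon|\le1-\delta$ for some $\delta>0$ and all small $\varepsilon$. By (A) and (B), $Eu=0$ in $G$. Thus $u$ is a rigid motion on each component of $G$.

Almost every point of $\{u\neq0\}$ is a point of differentiability of $\varphi$ at which $\nabla\varphi\in\B$. So $u=0$ almost everywhere outside $G$. There is therefore a component $G_0$ of $G$ on which $u$ coincides with a rigid motion $u_0\not\equiv0$. Let $N$ be the zero set of $u_0$, and recall that $\Hn(N)=0$.

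\medskip\noindent\textit{Step 2: the potential on $G_0$.}
By (C), $s(G_0\setminus N)=0$. Since also $s(N)=0$, property (D) shows that $D^2\varphi=H_0$ in $G_0$ in the sense of distributions. By Lemma \ref{l4}(a), we are in the situation of Lemma \ref{l4}(b). As $G_0$ is connected, we can choose $\varphi_0$ so that $\varphi=\varphi_0$ on $G_0$. By continuity,
\[
\varphi(x)=\varphi_0(x)\quad\text{and}\quad T_0(x)\in\partial\varphi(x)
\qquad\text{for all }x\in\overline{G_0}.
\]
In particular $G_0\subset\Omega=T_0^{-1}(\B)$.

\medskip\noindent\textit{Step 3: $\partial G_0$ does not meet $\Omega$.}
Suppose that $x_0\in\partial G_0\cap\Omega$. Choose a ball $U$ centred at $x_0$ and $\delta>0$ such that $|T_0|\le1-\delta$ on $U$. A point $x\in U\cap\partial G_0$ does not belong to $G$, so $\partial\varphi(x)$ contains a unit vector. It also contains $T_0(x)$, and therefore $\diam\partial\varphi(x)\ge\delta$. By \eqref{jump}, $\Hn(U\cap\partial G_0)$ is finite. Hence $G_0$ has finite perimeter in $U$.

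The set $U\cap G_0$ is open and non-empty. The set $U\setminus G_0$ also has positive measure. Indeed, let $\ell$ be an affine function which supports $\varphi$ at $x_0$ and has a slope of length one. The function $\varphi_0-\ell$ vanishes at $x_0$ with a non-zero gradient, so $U\cap\{\varphi_0<\ell\}$ is open and non-empty. This set is disjoint from $G_0$, where $\varphi_0=\varphi\ge\ell$.

By the relative isoperimetric inequality, the reduced boundary $\partial^*G_0$ has positive $\Hn$-measure in $U$. By \eqref{jump}, the set $\Gamma=(U\cap\partial^*G_0)\setminus N$ then satisfies $s(\Gamma)>0$. At a point $x\in\Gamma$, the blow-up of $G_0$ is a half-space, and so
\[
\liminf_{\varepsilon\to0}\big(|u|*\eta_\varepsilon\big)(x)\ge\tfrac12|u_0(x)|>0 .
\]
This contradicts (C).

\medskip\noindent\textit{Step 4: conclusion.}
The set $\Omega$ is connected, contains $G_0$ and does not meet $\partial G_0$. Hence $G_0=\Omega$. By Lemma \ref{l4}(b), $\int_\Omega|u|^q\,dx=\omega_n$, and \eqref{norm} forces $u=0$ almost everywhere outside $\Omega$. Thus $u=u_0\mathbf 1_\Omega$, and Lemma \ref{l4}(c) ends the proof.
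\end{dem}

\section{The energy of translated ellipsoids and rotated balls}

The upper bounds in Theorem \ref{t3} come from two families of fields. In both we use the formula
\begin{equation}\label{rk}
2|a\odot\nu|_\lambda^2=|a|^2+(1+2\lambda)(a\cdot\nu)^2,\qquad |\nu|=1 .
\end{equation}

\begin{lem}\label{l5}
For $-\frac1n<\lambda<\infty$, we have
$\kappa_{n,\lambda}\le\big(\frac{1+\lambda}2\big)^{\frac1{2n}}\kappa_n$.
\end{lem}

\begin{dem}
Put $b=\sqrt{2+2\lambda}$. Let $K$ be the ellipsoid centred at the origin with semi-axes $b,1,\dots,1$ along the coordinate axes, and let $u=e_1\mathbf 1_K$. On $\partial K$, formula \eqref{rk} gives
\[
x\cdot\nu=\big(1+(b^2-1)\nu_1^2\big)^{1/2}=\sqrt2\,|e_1\odot\nu|_\lambda .
\]
Hence $\sqrt2\,\En_\lambda(u)=n|K|$, while $\|u\|_q=|K|^{1/q}$. Since $|K|=b\,\omega_n$, the quotient $\En_\lambda(u)/\|u\|_q$ equals $n(b\,\omega_n)^{1/n}/\sqrt2=(b/2)^{1/n}\kappa_n$.
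\end{dem}

\begin{lem}\label{l6}
Let $W\ne0$ be skew-symmetric and let $u=Wx\,\mathbf 1_{\B}$. Then $\dv u=0$ in $\R^n$, and
\[
\frac{\En_0(u)}{\|u\|_q}
=\kappa_n\,2^{-1/n}\,q^{1/q}\,
\frac{\langle|W\theta|\rangle}{\langle|W\theta|^q\rangle^{1/q}},
\]
where $\langle\cdot\rangle$ is the mean over $\theta\in\mathbb S^{n-1}$.
\end{lem}

\begin{dem}
The field $Wx$ is divergence free and tangent to the sphere, so $\dv u=0$. By \eqref{rk}, $\sqrt2\,\En_0(u)=n\omega_n\langle|W\theta|\rangle$. Since $n+q=nq$, polar coordinates give
\[
\int|u|^q\,dx=\frac{n\omega_n}{n+q}\langle|W\theta|^q\rangle=\frac{\omega_n}{q}\langle|W\theta|^q\rangle .
\]
The formula follows by taking the quotient.
\end{dem}

\begin{dem}[ of Theorem \ref{t3}]
The energy $\En_\lambda$ is non-decreasing in $\lambda$, and it does not depend on $\lambda$ for divergence free fields. By Theorem \ref{t1},
\[
\kappa_n\le\kappa_{n,\lambda}\le\kappa_{n,\infty}\qquad\text{for }1\le\lambda\le\infty .
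\]
By Jensen's inequality, the last factor in Lemma \ref{l6} is at most $1$. Hence
\begin{equation}\label{up}
\kappa_{n,\infty}\le\kappa_n\left[\frac12\Big(1+\frac1{n-1}\Big)^{n-1}\right]^{1/n}.
\end{equation}

(i) For $n=2$ the bracket in \eqref{up} equals $1$. Therefore $\kappa_{2,\lambda}=\kappa_2=2\sqrt\pi$ for $1\le\lambda\le\infty$, and the rotations of discs about their centres are extremal. For $\lambda<1$, Lemma \ref{l5} gives $\kappa_{2,\lambda}<2\sqrt\pi$.

Let $u$ be extremal for some $\lambda\in(1,\infty]$. Then $u$ gives equality in \eqref{main}. Moreover $\dv u=0$: this is part of the definition if $\lambda=\infty$, and it follows from $\En_\lambda(u)=\En_1(u)$ otherwise. By Theorem \ref{t2}, $u=u_0\mathbf 1_\Omega$, and $u_0$ must be tangent to $\partial\Omega$. This excludes type (i). For type (ii), it means that $|x-c|$ is constant on the curve $\partial\Omega$. So $\Omega$ is a disc centred at $c$.

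(ii) The bracket in \eqref{up} is at most $e/2$, which gives the first assertion. For $n=3$, take $Wx=e_3\times x$. Then
\[
\langle|W\theta|\rangle=\frac\pi4,\qquad
\langle|W\theta|^{3/2}\rangle=\frac12\int_0^\pi\sin^{5/2}\tau\,d\tau
=\frac{\sqrt\pi\,\Gamma(7/4)}{2\,\Gamma(9/4)}>0.718 .
\]
Lemma \ref{l6} gives
\[
\Big(\frac{\kappa_{3,\infty}}{\kappa_3}\Big)^3\le\frac98\cdot\frac{(\pi/4)^3}{0.718^2}<1.058<1.02^3 .
\]
\end{dem}

\begin{dem}[ of Corollary \ref{c1}]
We combine \eqref{main} with H\"older's inequality $\int|u|\le|\Omega|^{1/n}\|u\|_q$. Equality holds if and only if $u$ is extremal and $|u|$ is constant almost everywhere on $\Omega$. Among the fields of Theorem \ref{t2}, this selects type (i).
\end{dem}

\begin{dem}[ of Corollary \ref{c2}]
(i) The dual norm of $|\cdot|_1$ on symmetric matrices is $\big(|\sigma|^2-\frac{(\tr\sigma)^2}{n+1}\big)^{1/2}$. Consider the linear form $Ev\mapsto-\int F\cdot v$, for $v\in C_c^\infty(\R^n,\R^n)$. By Theorem \ref{t1} it is well defined, and its norm with respect to $\int|Ev|_1$ is at most $\|F\|_n/\kappa_n$. By the Hahn--Banach theorem it extends, with the same norm, to all integrable fields of symmetric matrices. The bounded field $\sigma$ which represents the extension has the required properties. Conversely, the same statement with a constant larger than $\kappa_n$ would give \eqref{main} with this constant for all smooth fields with compact support. This is excluded by the remark in Section 2.

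(ii) Let $v$ be admissible, extended by zero outside $\Omega$. Theorem \ref{t3}(i) gives
\[
\int F\cdot v\le2\sqrt\pi\,g\,\|v\|_2\le g\int|Ev|,
\]
so the functional is non-negative.

Now let $\gamma>2\sqrt\pi$. By mollifying the rotation of a small disc in $\Omega$, we obtain a divergence free field $v\in C_c^\infty(\Omega,\R^2)$ with $\int|Ev|<\gamma\|v\|_2$. The force $F=\gamma g\,v/\|v\|_2$ has norm $\gamma g$. For this force, the functional is negative at $\tau v$ when $\tau>0$ is small.
\end{dem}

\begin{rem}
In an orthonormal basis whose first vector is $t$, the Cauchy--Schwarz inequality gives $(m+\tr M)^2\le(n+3)\sum_iM_{ii}^2$. By \eqref{dec}, we get $|\dv A(u)|\le\sqrt{n+3}\,|Eu|$. Using this bound in Lemma \ref{l2} and in \eqref{chain}, and then Lemma \ref{l5}, we find for the Frobenius norm
\[
\sqrt{\frac2{n+3}}\ \kappa_n\ \le\ \kappa_{n,0}\ \le\ 2^{-\frac1{2n}}\kappa_n .
\]
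We do not know whether the upper bound is the exact value.
\end{rem}

\begin{thebibliography}{99}
{\small
\bibitem{AA}\textsf{G. Alberti, L. Ambrosio}, A geometrical approach to monotone functions in $\R^n$, \textit{Math. Z.}, \textbf{230} (1999), 259--316.

\bibitem{AFP}\textsf{L. Ambrosio, N. Fusco, D. Pallara}, \textit{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{BB}\textsf{J. Bourgain, H. Brezis}, New estimates for elliptic equations and Hodge type systems, \textit{J. Eur. Math. Soc.}, \textbf{9} (2007), 277--315.

\bibitem{Br}\textsf{Y. Brenier}, Polar factorization and monotone rearrangement of vector-valued functions, \textit{Comm. Pure Appl. Math.}, \textbf{44} (1991), 375--417.

\bibitem{BVS}\textsf{H. Brezis, J. Van Schaftingen}, Circulation integrals and critical Sobolev spaces: problems of optimal constants, \textit{Proc. Sympos. Pure Math.}, \textbf{79} (2008), 33--47.

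\bibitem{CNV}\textsf{D. Cordero-Erausquin, B. Nazaret, C. Villani}, A mass-transportation approach to sharp Sobolev and Gagliardo--Nirenberg inequalities, \textit{Adv. Math.}, \textbf{182} (2004), 307--332.

\bibitem{DL}\textsf{G. Duvaut, J.-L. Lions}, \textit{Inequalities in Mechanics and Physics}, Springer, 1976.

\bibitem{FF}\textsf{H. Federer, W. H. Fleming}, Normal and integral currents, \textit{Ann. of Math.}, \textbf{72} (1960), 458--520.

\bibitem{FMP}\textsf{A. Figalli, F. Maggi, A. Pratelli}, A mass transportation approach to quantitative isoperimetric inequalities, \textit{Invent. Math.}, \textbf{182} (2010), 167--211.

\bibitem{Ma}\textsf{V. G. Maz'ya}, Classes of domains and imbedding theorems for function spaces, \textit{Soviet Math. Dokl.}, \textbf{1} (1960), 882--885.

\bibitem{Mc1}\textsf{R. J. McCann}, Existence and uniqueness of monotone measure-preserving maps, \textit{Duke Math. J.}, \textbf{80} (1995), 309--323.

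\bibitem{Mc2}\textsf{R. J. McCann}, A convexity principle for interacting gases, \textit{Adv. Math.}, \textbf{128} (1997), 153--179.

\bibitem{MS}\textsf{V. D. Milman, G. Schechtman}, \textit{Asymptotic Theory of Finite Dimensional Normed Spaces}, with an appendix by M. Gromov, Lecture Notes in Math. \textbf{1200}, Springer, 1986.

\bibitem{O}\textsf{D. Ornstein}, A non-inequality for differential operators in the $L_1$ norm, \textit{Arch. Rational Mech. Anal.}, \textbf{11} (1962), 40--49.

\bibitem{Se}\textsf{D. Serre}, Divergence-free positive symmetric tensors and fluid dynamics, \textit{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, \textbf{35} (2018), 1209--1234.

\bibitem{SVS}\textsf{D. Spector, J. Van Schaftingen}, Optimal embeddings into Lorentz spaces for some vector differential operators via Gagliardo's lemma, \textit{Rend. Lincei Mat. Appl.}, \textbf{30} (2019), 413--436.

\bibitem{St}\textsf{M. J. Strauss}, Variations of Korn's and Sobolev's inequalities, \textit{Proc. Sympos. Pure Math.}, \textbf{23} (1973), 207--214.

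\bibitem{TS}\textsf{R. Temam, G. Strang}, Functions of bounded deformation, \textit{Arch. Rational Mech. Anal.}, \textbf{75} (1980), 7--21.

\bibitem{VS}\textsf{J. Van Schaftingen}, Limiting Sobolev inequalities for vector fields and canceling linear differential operators, \textit{J. Eur. Math. Soc.}, \textbf{15} (2013), 877--921.
}
\end{thebibliography}
\end{document}
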